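# A short proof of the learnability theorem for random subgroups of the rationals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Jain, Khoussainov, Li, Melnikov, Seidel and Stephan associated a group $G_R\le\mathbb Q$ with each Martin-Löf random sequence $R$. For limit-computable $R$, they found a generating sequence for which the non-trivial finitely generated subgroups of $G_R$ are recursively enumerable and behaviourally correctly learnable. We prove this in under a page. The generating sequence is given by a formula, and the learner conjectures the subgroup generated by its data and an explicit list of vectors. We also give self-contained proofs of their other principal results and answer a question they left open.

## 1. Introduction

### Definitions

Given $n_p\in\mathbb N$ for each prime $p$, put
$$G=\langle p^{-n_p}:p\text{ prime}\rangle\le(\mathbb Q,+).$$
A Martin-Löf random sequence $R$ has infinitely many zeros, so it can be written as $R=1^{n_2}0\,1^{n_3}0\,1^{n_5}0\cdots$. The corresponding group is called $G_R$.

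Let $A$ be the free abelian group with basis $e_0,e_1,\dots$. Given a generating sequence $\beta=(b_j)$ of $G$, a vector $\sigma\in A$ has the *value* $\sigma\cdot\beta=\sum_j\sigma_jb_j$. For $F\le G$ put
$$F_\beta=\{\sigma\in A:\sigma\cdot\beta\in F\},$$
and let $\mathcal F_\beta$ be the class of all $F_\beta$ with $F$ non-trivial and finitely generated. The *word problem* asks whether two vectors have the same value. (The paper [1] uses finite integer sequences in place of $A$. These differ from our vectors only by trailing zeros, which affect nothing below.)

A *text* for $L\subseteq A$ is an infinite sequence that lists exactly the elements of $L$, with repetitions and pauses allowed. A *learner* is a computable map from finite initial segments of texts to indices of r.e. sets. It **Bc-learns** $L$ if, on every text for $L$, all but finitely many of its outputs are indices for $L$. It **Ex-learns** $L$ if, in addition, its outputs on each such text are eventually constant. A class is learnable if one learner learns all its members.

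### The known result

**Theorem A** (Gao et al. [1]). *Let $R$ be Martin-Löf random, and let $K$ be the halting problem.*

- **(a)** *If $R\le_T K$, then $G_R$ has a generating sequence $\beta$ such that every member of $\mathcal F_\beta$ is r.e. and $\mathcal F_\beta$ is Bc-learnable.*
- **(b)** *There is no generating sequence $\beta$ of $G_R$ for which $\mathcal F_\beta$ is Ex-learnable, and none for which the word problem is r.e.*
- **(c)** *If $R\le_T K$, then the word problem is co-r.e. for some generating sequence, and equality modulo $1$ is r.e. for some generating sequence.*
- **(d)** *$(G_R,+)$ is elementarily equivalent to $(\mathbb Z,+)$, so its theory is decidable.*

Part (a) is the central result and has by far the longest proof of the four. I know of no proof other than the one in [1].

That proof builds $\beta$ in stages. A generator $p^{-n}$ that turns out to be wrong is replaced by an integer, chosen by the Chinese remainder theorem so that membership in each subgroup is eventually preserved. The learner estimates the numerator and the denominator of a generator of $F$, the latter by a doubly indexed approximation. A case analysis then shows that spurious primes in the estimated denominator eventually do no harm.

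### What is new

The main contribution is the proof of (a) in Section 2. The idea is to **use $(p-1)!/p^n$ in place of $1/p^n$**.

Together with $1$, either number generates the same group. However, $p^n$ times the new generator is $(p-1)!$, which lies in any given non-trivial subgroup once $p$ is large. The corresponding vector still represents an element of that subgroup if the generator is replaced by $0$. Wrong generators therefore need no repair, and the learner never has to estimate a generator of $F$. The stage construction, the congruences and the case analysis all disappear.

There are three further gains.

1. Our learner depends only on the set of data seen. Its conjectures increase, and on a text for $F_\beta$ they are always subsets of $F_\beta$.
2. A single generating sequence can satisfy (a) and both parts of (c) (Section 4).
3. The conclusion of the arXiv version of [1] asks whether there is a generating sequence for which all members of $\mathcal F_\beta$ are r.e. but $\mathcal F_\beta$ is not Bc-learnable. The answer is yes (Section 6).

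Conjecturing the substructure generated by the data is a standard learning strategy; see Stephan and Ventsov [2]. Replacing wrong generators by $0$ is used in [1] for equality modulo $1$. Sections 3–5 are included so that all of Theorem A is proved here. They streamline known arguments, which are credited where they occur. No result of [1] is assumed.

## 2. The main theorem

If $R\le_T K$, then $p\mapsto n_p$ is $K$-computable, and hence limit-computable by Shoenfield's limit lemma. So the following statement contains Theorem A(a).

**Theorem 1.** *Suppose that $n_p=\lim_s n(p,s)$ for a computable $\mathbb N$-valued function $n$. Then $G$ has a generating sequence $\beta$ such that every member of $\mathcal F_\beta$ is r.e. and $\mathcal F_\beta$ is Bc-learnable.*

*Proof.* **The generating sequence.** Call a pair $(p,s)$ *correct* if $s$ is the least stage from which $n(p,\cdot)$ is constant, and *wrong* otherwise. Each prime has exactly one correct pair. The wrong pairs form an r.e. set: $(p,s)$ is wrong exactly when $n(p,t)\ne n(p,s)$ for some $t>s$, or when $s>0$ and $n(p,s-1)=n(p,s)$.

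List all pairs computably and without repetition as $(p_j,s_j)$, $j\ge1$. Call $j$ correct or wrong according to its pair, and put $d_j=p_j^{\,n(p_j,s_j)}$. Define
$$b_0=1,\qquad b_j=\begin{cases}(p_j-1)!/d_j&\text{if $j$ is correct},\\ 0&\text{if $j$ is wrong}.\end{cases}$$
Since $(p-1)!$ is coprime to $p$, we have $\langle1,(p-1)!/p^{n_p}\rangle=\langle p^{-n_p}\rangle$. Thus $\beta$ generates $G$.

**The learner.** Having seen the finite set $D\subseteq A$, conjecture the subgroup $C(D)$ of $A$ generated by

1. the elements of $D$;
2. the vectors $e_j$ with $j$ wrong;
3. the vectors $d_je_j$ such that $qe_0\in D$ for some integer $q$ with $0<q<p_j$.

An r.e. index for $C(D)$ can be computed from $D$. Fix a non-trivial finitely generated $F\le G$.

**If $D\subseteq F_\beta$, then $C(D)\subseteq F_\beta$.** Vectors of type 2 have value $0$. A vector of type 3 has value $0$ or $(p_j-1)!$. Both are multiples of $q$, and $q\in F$ because $qe_0\in D$.

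**Equality holds once $D$ contains a certain finite set $D_0$.** Choose a positive integer $q\in F$ so large that no prime above $q$ divides the denominator of an element of $F$. The set
$$J=\{0\}\cup\{j\text{ correct}:p_j\le q\}$$
is finite. The vectors of $F_\beta$ supported on $J$ form a subgroup of $\mathbb Z^J$, which is therefore finitely generated. Let $D_0\subseteq F_\beta$ consist of $qe_0$ and finitely many generators of this subgroup.

Suppose that $D_0\subseteq D\subseteq F_\beta$ and $\sigma\in F_\beta$. We claim that $\sigma_je_j\in C(D)$ for each $j\notin J$. For wrong $j$, use type 2. For correct $j\notin J$ we have $p_j>q$. So $p_j$ divides neither the denominator of $\sigma\cdot\beta$ nor that of any $b_k$ with $k\ne j$. It therefore does not divide the denominator of
$$\sigma_j\,(p_j-1)!/d_j=\sigma\cdot\beta-\sum_{k\ne j}\sigma_kb_k.$$
Hence $d_j\mid\sigma_j$, and type 3 applies.

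Subtracting these terms from $\sigma$ leaves a vector of $F_\beta$ supported on $J$, which lies in $\langle D_0\rangle$. Thus $\sigma\in C(D)$, and $C(D)=F_\beta$.

In particular, $F_\beta=C(D_0)$ is r.e. Every text for $F_\beta$ eventually shows all of $D_0$, and from then on every conjecture is correct. ∎

## 3. The negative results

Here $R$ is Martin-Löf random and $\beta$ is any generating sequence of $G_R$. As in [1], we use the impossibility of enumerating the primes with $n_p\ge1$, together with a locking sequence. Both halves of (b) reduce to one lemma.

**Lemma 2.** *The set $\mathbb Z_\beta$ is undecidable.*

*Proof.* Otherwise the set of primes
$$P=\{p:n_p\ge1\}=\{p:\exists\sigma\ (\sigma\notin\mathbb Z_\beta\text{ and }p\sigma\in\mathbb Z_\beta)\}$$
is r.e. It is infinite, because $R$ has infinitely many ones and infinitely many zeros.

Let $U_k$ be the set of binary sequences that have $n_p\ge1$ for each of the first $k$ primes enumerated into $P$. Each of these conditions says that a specified block begins with $1$. Under fair coin tossing they are independent and have probability $1/2$. So the $U_k$ are uniformly r.e. open sets of measure $2^{-k}$. All of them contain $R$, contradicting randomness. ∎

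*Proof of Theorem A(b).* Suppose that the word problem is r.e., and fix a vector $u$ of value $1$. Given $\sigma$, search for integers $a$ and $m\ge1$ such that $m\sigma$ and $au$ have the same value. Then $\sigma\in\mathbb Z_\beta$ exactly when $m\mid a$. This contradicts Lemma 2.

Now suppose that $M$ Ex-learns $\mathcal F_\beta$. Then $\mathbb Z_\beta$ is r.e. By the argument of Blum and Blum [3], there is a finite sequence $\gamma$ over $\mathbb Z_\beta$ such that $M(\gamma\delta)=M(\gamma)$ for every finite sequence $\delta$ over $\mathbb Z_\beta$. Indeed, otherwise we could alternately force a change of output and append the next element of $\mathbb Z_\beta$, obtaining a text on which $M$ does not converge. Extending $\gamma$ to a text shows that $M(\gamma)$ is an index for $\mathbb Z_\beta$.

We claim that
$$\sigma\notin\mathbb Z_\beta\iff M(\gamma\delta)\ne M(\gamma)\text{ for some finite sequence $\delta$ over }\mathbb Z_\beta+\mathbb Z\sigma.$$
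If $\sigma\in\mathbb Z_\beta$, the right side fails by the choice of $\gamma$. Otherwise $\mathbb Z_\beta+\mathbb Z\sigma=\langle1,\sigma\cdot\beta\rangle_\beta$ is a strictly larger member of $\mathcal F_\beta$, so $M$ must change its output on a text for it that extends $\gamma$.

The right side is an r.e. condition on $\sigma$. Hence $\mathbb Z_\beta$ is decidable, contradicting Lemma 2. ∎

## 4. Making the word problem co-r.e.

**Proposition 3.** *The sequence $\beta$ in Theorem 1 can be chosen so that its word problem is co-r.e.*

Equality modulo $1$ is r.e. for this same sequence, because $\mathbb Z_\beta$ is r.e. So the proposition gives Theorem A(c).

*Proof.* For wrong $j$, we may take $b_j$ to be any multiple $c_j$ of $(p_j-1)!$, provided that $j\mapsto c_j$ is partial computable and the type 2 vectors are changed to $e_j-c_je_0$. The proof of Theorem 1 still applies, for the following reasons.

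- Type 2 vectors still have value $0$.
- The value of $d_je_j$ is still a multiple of $(p_j-1)!$.
- The $c_j$ are integers, so they introduce no denominators.
- Subtracting $\sigma_j(e_j-c_je_0)$ clears coordinate $j$ and otherwise changes only coordinate $0\in J$.

We choose the $c_j$ to preserve inequalities, as in [1]. Computably enumerate $A$ as $\tau_0,\tau_1,\dots$, and enumerate the wrong indices without repetition as $j_0,j_1,\dots$. Let $\beta^0$ be the computable sequence with entry $1$ at position $0$ and entry $(p_j-1)!/d_j$ at every position $j\ge1$.

Obtain $\beta^{t+1}$ from $\beta^t$ by changing entry $j=j_t$ to the least non-negative multiple $c_j$ of $(p_j-1)!$ such that
$$\tau_i\cdot\beta^t\ne0\implies\tau_i\cdot\beta^{t+1}\ne0\qquad\text{for all }i\le t.$$
Each $i$ excludes at most one value, so $c_j$ exists and can be computed. The sequences $\beta^t$ stabilize entrywise to $\beta$. Hence $\tau_i\cdot\beta\ne0$ exactly when $\tau_i\cdot\beta^t\ne0$ for some $t\ge i$. This is an r.e. condition. ∎

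## 5. The first-order theory

The next statement is obtained in [1] from Szmielew's classification [4]. We use instead the standard back-and-forth form of Presburger's argument [5].

**Proposition 4.** *Let $G,H$ be any non-trivial subgroups of $\mathbb Q$ such that $pG=G\iff pH=H$ for every prime $p$. Then $G\equiv H$.*

This gives Theorem A(d): we have $p^{-n_p}\notin pG_R$ for every $p$, and the theory of $(\mathbb Z,+)$ is decidable [5].

*Proof.* Every finitely generated subgroup of $G/NG$ is cyclic of order dividing $N$, so the same is true of $G/NG$ itself. Torsion-freeness gives $|G/abG|=|G/aG|\,|G/bG|$. The same facts hold for $H$, and $|G/pG|=|H/pH|$ for each prime $p$. Thus $G/NG\cong H/NH$ for all $N\ge1$.

For tuples $\bar a$ in $G$ and $\bar b$ in $H$, write $\bar a\sim_N\bar b$ if

- (i) they satisfy the same homogeneous linear equations with integer coefficients of absolute value at most $N$, and
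- (ii) some isomorphism $G/N!G\to H/N!H$ sends the classes of $\bar a$ to those of $\bar b$.

Let $L=2N^2$, and suppose that $\bar a\sim_L\bar b$, with isomorphism $\varphi$. Given $a\in G$, we find $b\in H$ with $\bar aa\sim_N\bar bb$. Let $b'$ represent the image of $a$ under $\varphi$. Every $b\in b'+N!H$ satisfies (ii). Below, $t$ and $t'$ denote integer linear forms with coefficients of absolute value at most $N$.

Suppose first that $ma=t(\bar a)$ for some $t$ and some $1\le m\le N$. Applying $\varphi$ gives $t(\bar b)-mb'=L!h$ with $h\in H$. Put $b=b'+(L!/m)h$. Then $mb=t(\bar b)$, and $b\in b'+N!H$ because $m\cdot N!$ divides $L!$. Any equation $m'a=t'(\bar a)$ with $|m'|\le N$ is equivalent to $m't(\bar a)=mt'(\bar a)$, and likewise for $b,\bar b$. The latter equation has coefficients bounded by $L$, so (i) holds.

If there are no such $m$ and $t$, choose $b$ in the infinite set $b'+N!H$ so as to avoid the finitely many solutions of the equations $mb=t(\bar b)$ with $1\le m\le N$. Again (i) holds.

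The same extension property holds with $G$ and $H$ exchanged. By induction on formulas, each formula is preserved by $\sim_N$ for all sufficiently large $N$. The empty tuples are related for every $N$, so $G\equiv H$. ∎

## 6. Learnability depends on the generating sequence

This section answers the question from [1]. It is not needed for Theorem A.

**Theorem 5.** *Under the hypothesis of Theorem 1, $G$ has a generating sequence $\beta'$ such that every member of $\mathcal F_{\beta'}$ is r.e. but $\mathcal F_{\beta'}$ is not Bc-learnable.*

*Proof.* Take $\beta$ from Section 2. For $z:\mathbb N\to\mathbb Z$, let $\beta\oplus z$ be the generating sequence obtained by interleaving $\beta$ and $z$. Write its vectors as pairs $(\sigma,\tau)$, with value $\sigma\cdot\beta+\tau\cdot z$. If $q\in F$ is a positive integer, then
$$(\sigma,\tau)\in F_{\beta\oplus z}\iff\sigma+(\tau\cdot z\bmod q)\,e_0\in F_\beta.\tag{$*$}$$
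So for finitely generated $F$, the set $F_{\beta\oplus z}$ depends only on $z\bmod q$ and can be enumerated from it.

**Claim.** For every learner $M$, prime $\ell$ and finite integer sequence $\rho$, there is a computable $f:\mathbb N\to\mathbb Z$ extending $\rho$ such that $M$ does not Bc-learn $(\ell\mathbb Z)_{\beta\oplus f}$.

Suppose not. For an infinite binary sequence $g$, put $L_g=(\ell\mathbb Z)_{\beta\oplus\rho g}$. By $(*)$, a text for $L_g$ can be computed uniformly from $g$. Conversely, an index for $L_g$ yields a program for $g$, since $g(n)$ is the unique $r\in\{0,1\}$ with $(-re_0,e_{|\rho|+n})\in L_g$.

Thus $M$ yields a computable map $M'$ from binary strings to programs such that, for every computable $g$, the program $M'(w)$ computes $g$ for almost all prefixes $w$ of $g$. Bārzdiņš [6] showed that no such map exists, and the argument is short. Given $w$, search for $k$ such that the program $M'(w0^k)$ outputs $0$ on input $|w|+k$. The search succeeds because $w0^\infty$ is computable. Replace $w$ by $w0^k1$ and repeat. This defines a computable sequence on which $M'$ errs infinitely often, proving the claim.

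Now list all learners, non-effectively, as $M_0,M_1,\dots$, and list the primes as $\ell_0,\ell_1,\dots$. Suppose that $z(0),\dots,z(i-1)$ have been defined. By the claim, choose a computable $f_i$ extending them such that $M_i$ does not Bc-learn $(\ell_i\mathbb Z)_{\beta\oplus f_i}$. By the Chinese remainder theorem, choose $z(i)$ with
$$z(i)\equiv f_k(i)\pmod{\ell_k^{\,i+1}}\qquad\text{for all }k\le i.$$
Put $\beta'=\beta\oplus z$.

Modulo any fixed power of $\ell_k$, the function $z$ agrees with the computable function $f_k$ at all but finitely many arguments. So $z\bmod q$ is computable for each fixed $q$. By $(*)$, every member of $\mathcal F_{\beta'}$ is r.e.

Finally, $z\equiv f_k\pmod{\ell_k}$ at every argument. Hence $(\ell_k\mathbb Z)_{\beta'}=(\ell_k\mathbb Z)_{\beta\oplus f_k}$, which $M_k$ does not Bc-learn. So no learner Bc-learns $\mathcal F_{\beta'}$. ∎
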